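\documentclass{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wt}{\widetilde{W}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A short proof of the Norbury-Scott theorem]{A short proof that the
stationary Gromov-Witten invariants of $\bp^1$ are Eynard-Orantin invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35; 05A15; 30F30}

\begin{abstract}
We give a short proof, valid in every genus, that topological recursion on the
curve $x=z+1/z$, $y=\ln z$ computes the stationary Gromov-Witten invariants of
$\bp^1$. Starting from the Okounkov-Pandharipande sum over partitions, we move
one particle of a partition by $m$ sites and obtain an identity for each
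positive integer $m$. The case $m=1$ shows that the generating functions are
rational. Interpolating in $m$ and taking the coefficient of $m^2$ gives the
recursion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topological recursion of Eynard and Orantin \cite{EO} takes a Riemann
surface with two functions $x$ and $y$, and returns multidifferentials
$\omega^g_n$ computed by residues at the zeros of $dx$. For many curves the
Taylor coefficients of $\omega^g_n$ solve an enumerative problem. Norbury and
Scott \cite{NS} found that the curve
\begin{equation}\label{eq:curve}
x=z+1/z,\qquad y=\ln z
\end{equation}
plays this role for the Gromov-Witten theory of $\bp^1$. The aim of this paper
is a direct proof of that fact.

Let $\omega\in H^2(\bp^1)$ be the class of a point. The connected stationary
invariants are
\[
\Big\langle\prod_{i=1}^n\tau_{b_i}(\omega)\Big\rangle^g_d
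=\int_{[\overline{\mathcal M}_{g,n}(\bp^1,d)]^{vir}}
\prod_{i=1}^n\psi_i^{b_i}ev_i^*(\omega),\qquad \sum_i b_i=2g-2+2d,
\]
and their generating functions are
\[
W^g_n(x_1,\dots,x_n)=\sum_{b_1,\dots,b_n\geq0}
\Big\langle\prod_{i=1}^n\tau_{b_i}(\omega)\Big\rangle^g_d\
\prod_{i=1}^n\frac{(b_i+1)!}{x_i^{b_i+2}},\qquad
\Omega^g_n=W^g_n\,dx_1\cdots dx_n .
\]

\begin{theorem}\label{th:main}
Let $g\geq0$, $n\geq1$ and $2g-2+n>0$. Then $\Omega^g_n$ is the convergent
expansion of the Eynard-Orantin invariant $\omega^g_n$ of \eqref{eq:curve} at
$z_1=\dots=z_n=\infty$, in the local coordinates $1/x_i$. In the same sense,
$\Omega^0_1$ is the expansion of $\omega^0_1+\ln x_1\,dx_1$ and $\Omega^0_2$ is
the expansion of $\omega^0_2-dx_1dx_2/(x_1-x_2)^2$.
\end{theorem}

For $g=0$ and $1$ this is the main theorem of \cite{NS}, where the general case
is conjectured. The proof there shows that both sides are governed by
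polynomials, and determines these from string and divisor equations and, in
genus one, from intersection numbers on $\overline{\mathcal M}_{g,n}$. It needs
several inductions on the topological recursion relations in each of the two
genera. Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS} proved the
general case by matching the recursion with Givental's sum over graphs. Fang,
Liu and Zong \cite{FLZ} proved an equivariant version, and Xiong and Zhou
\cite{XZ} recently recovered the theorem from Virasoro constraints for
semisimple cohomological field theories. One can also combine Marchal's WKB
analysis of a difference system \cite{Mar} with the matrix resolvent formula
proved by Dubrovin, Yang and Zagier \cite{DYZ}.

Our proof takes one fact from geometry: the formula \eqref{eq:OP} of Okounkov
and Pandharipande, which writes the invariants as sums over partitions. That
formula is a substantial theorem, but it involves no spectral curve and no
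recursion. It is also the starting point of the heuristic argument in
\cite[\S6]{NS}, which is based on Eynard's matrix model \cite{Eyn}. Borot and
Norbury \cite[\S1]{BN} later expressed the expectation that the rationality of
$W^g_n$ could be derived in this framework. We derive both rationality and the
recursion by elementary means. Apart from \eqref{eq:OP}, we quote only the
classical formula for the dimensions of the irreducible representations of the
symmetric group. No property of the Eynard-Orantin invariants is used beyond
their definition.

The idea is the following. In a matrix integral, the loop equation comes from
an infinitesimal shift of one eigenvalue. The particles of a partition lie on a
lattice, so no such shift exists. A particle can, however, be shifted by any
positive integer $m$. Near the zeros of $dx$ the resulting identities are, for
even $m$, polynomial in $m$. They may therefore be expanded around $m=0$, and
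this recovers the infinitesimal identity.

Several ingredients come from earlier work. The identity for $m=1$, and its
proof by cancelling poles, are due to Nekrasov \cite{Nek}. It is used in
\cite{BGG,BGG2} to expand the cumulants of discrete ensembles, and in \cite{GN}
to find the limit shape, which is our $W^0_1$. Exponential series like
\eqref{eq:L} package the higher loop equations of \cite{BDKS,ABDKS}, with a
formal variable in place of $m$. The passage from loop equations to residues is
standard \cite{BEO}. To our knowledge, the new step is the use of all integer
shifts followed by interpolation.

Section~\ref{sec:EO} defines $\omega^g_n$ and reduces the recursion to a
regularity statement. Section~\ref{sec:GW} expresses $W^g_n$ through cumulants.
Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:formulae} works out the first example.

\section{Eynard-Orantin invariants}\label{sec:EO}

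Put $\hat z=1/z$ and $s=z-1/z$, so that $s^2=x^2-4$ and $dx=s\,dz/z$. We write
$x_i$ and $s_i$ for the values at $z_i$. Functions of $z$ are identified with
their expansions in $1/x$ at $z=\infty$. Throughout, $S=\{1,\dots,n\}$.

The zeros of $dx$ are $z=\pm1$. Near these points $y$ is understood, as in
\cite{NS}, to be the series
$-\sum_{k\geq1}(1-z^2)^k/2k=\frac12\ln z^2$. Each residue below sees only
finitely many of its terms. Thus $y$ has a simple zero at each of $\pm1$, and
near both points
\begin{equation}\label{eq:y}
y(\hat z)=-y(z),\qquad e^{my}=z^m\quad\text{for even }m.
\end{equation}
The invariants are $\omega^0_1=-y\,dx$,
$\omega^0_2=B=dz_1dz_2/(z_1-z_2)^2$ and, for $2g-1+n>0$,
\begin{equation}\label{eq:rec}
\omega^g_{n+1}(z_0,z_S)=\sum_{\alpha=\pm1}\Res_{z=\alpha}K(z_0,z)
\Big[\omega^{g-1}_{n+2}(z,\hat z,z_S)
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}
\omega^{g_1}_{|I|+1}(z,z_I)\,\omega^{g_2}_{|J|+1}(\hat z,z_J)\Big].
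\end{equation}
The prime omits the terms containing $\omega^0_1$, terms of genus $-1$ are zero,
and
\[
K(z_0,z)=\frac{-\int_{\hat z}^zB(z_0,\cdot)}{2(y(z)-y(\hat z))\,dx}
=-\frac{dz_0}{4y\,dx}\Big(\frac1{z_0-z}-\frac1{z_0-\hat z}\Big).
\]

From $x_1x_2-4-s_1s_2=2(z_1-z_2)^2/z_1z_2$ and
$(x_1x_2-4)^2-s_1^2s_2^2=4(x_1-x_2)^2$ we get
\begin{gather}
U(x_1,x_2):=\frac{2}{s_1s_2(x_1x_2-4+s_1s_2)}
=\frac{B(z_1,z_2)}{dx_1dx_2}-\frac1{(x_1-x_2)^2}
=-\frac{B(\hat z_1,z_2)}{dx_1dx_2},\label{eq:U}\\
U(x_1,x_2)+\frac1{2(x_1-x_2)^2}=\frac{x_1x_2-4}{2s_1s_2(x_1-x_2)^2}.
\label{eq:Uodd}
\end{gather}
It is convenient to modify the two unstable generating functions. Set
\[
\Wt^0_1=-y,\qquad \Wt^0_2=W^0_2+\frac1{2(x_1-x_2)^2},\qquad
\Wt^g_n=W^g_n\quad\text{for }2g-2+n>0.
\]

\begin{lemma}\label{th:criterion}
Suppose that the following two conditions hold.
\begin{enumerate}
\item[(a)] $W^0_2=U$, and whenever $2g-2+n>0$ there is an odd $M$ such that
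$(s_1\cdots s_n)^MW^g_n$ is a polynomial in $x_1,\dots,x_n$.
\item[(b)] Whenever $2g-1+n>0$ and $z_1,\dots,z_n$ are near $\infty$, the
function
\[
Q^g_{n+1}=W^{g-1}_{n+2}(x,x,x_S)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}
\Wt^{g_1}_{|I|+1}(x,x_I)\,\Wt^{g_2}_{|J|+1}(x,x_J)
\]
is holomorphic at $z=\pm1$.
\end{enumerate}
Then $\Omega^g_n=\omega^g_n$ for $2g-2+n>0$.
\end{lemma}

\begin{proof}
By (a), each $\Omega^g_n$ with $2g-2+n>0$ is rational and changes sign under
$z_i\mapsto\hat z_i$. It is regular at $z_i=\infty$ because
$W^g_n=O(x_i^{-2})$, hence also at $z_i=0$, so its poles lie at $z_i=\pm1$. It
suffices to check that these forms, together with $B$, satisfy \eqref{eq:rec}
for $z_1,\dots,z_n$ near $\infty$. We suppress $dx_1\cdots dx_n$ and write
$W=W^g_{n+1}(x,x_S)$.

By \eqref{eq:U} and \eqref{eq:Uodd}, each factor in the primed sum equals
$(\Wt+c)dx$ at $z$ and $(-\Wt+c)dx$ at $\hat z$, where
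$c=\frac12(x-x_i)^{-2}$ for the factor $B(\cdot,z_i)$ and $c=0$ otherwise. The
cross terms cancel under $(g_1,I)\leftrightarrow(g_2,J)$. The first term of the
bracket is $-W^{g-1}_{n+2}(x,x,x_S)dx^2$, and by \eqref{eq:U} this includes the
case $B(z,\hat z)$. So the bracket equals
\[
\big(-2yW-Q^g_{n+1}+\text{products of two $c$'s}\big)\,dx^2 .
\]
Since $K\,dx^2$ is holomorphic at $\pm1$, condition (b) shows that only $-2yW$
contributes. The right side of \eqref{eq:rec} is therefore
\[
\sum_{\alpha=\pm1}\Res_{z=\alpha}\frac{dz_0}2
\Big(\frac1{z_0-z}-\frac1{z_0-\hat z}\Big)W\,dx
=\sum_{\alpha=\pm1}\Res_{z=\alpha}\frac{dz_0}{z_0-z}\,W\,dx
=W^g_{n+1}(x_0,x_S)\,dx_0 .
\]
The first equality substitutes $z\mapsto\hat z$ in the second term. The second
is the residue theorem, the only other pole being $z=z_0$.
\end{proof}

\section{Gromov-Witten invariants}\label{sec:GW}

For a partition $\lambda$ and $k\geq1$ let
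\[
\mathbf p_k(\lambda)=\sum_{j\geq1}
\big[(\lambda_j-j+\tfrac12)^k-(-j+\tfrac12)^k\big]+k!\,a_{k+1},
\qquad\text{where}\quad \frac{t}{e^{t/2}-e^{-t/2}}=\sum_{k\geq0}a_kt^k .
\]
The constant $k!\,a_{k+1}$ equals $(1-2^{-k})\zeta(-k)$. Okounkov and
Pandharipande (\cite[\S0.5]{OP}, with \cite{OP2}) proved that the invariants
with possibly disconnected domain are, for all $d\geq0$,
\begin{equation}\label{eq:OP}
\Big\langle\prod_{i=1}^n\tau_{b_i}(\omega)\Big\rangle^\bullet_d
=\sum_{|\lambda|=d}\Big(\frac{\dim\lambda}{d!}\Big)^2
\prod_{i=1}^n\frac{\mathbf p_{b_i+1}(\lambda)}{(b_i+1)!}.
\end{equation}
For $\hbar>0$ define
\[
w_\lambda=\hbar^{-2|\lambda|}\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2,\qquad
\E f=e^{-1/\hbar^2}\sum_\lambda w_\lambda f(\lambda),\qquad
X_\lambda(x)=\sum_{k\geq1}\mathbf p_k(\lambda)\Big(\frac\hbar x\Big)^{k+1}.
\]
The partitions of $d$ have total weight $\hbar^{-2d}/d!$. Hence $\E1=1$, and
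$\E f$ converges absolutely for every polynomial $f$ in the $\mathbf p_k$. We
apply $\E$ to formal series one coefficient at a time.

The joint cumulants $\kappa_n$ are the symmetric multilinear forms defined by
the formal identity $\ln\E e^f=\sum_{n\geq1}\kappa_n(f,\dots,f)/n!$. Connected
invariants are likewise obtained from disconnected ones by taking a logarithm.
Since $\sum(b_i+2)-2d=2g-2+2n$, formula \eqref{eq:OP} says that
\begin{equation}\label{eq:cum}
\kappa_n\big(X(x_1),\dots,X(x_n)\big)
=\sum_{g\geq0}\hbar^{2g-2+2n}\,W^g_n(x_1,\dots,x_n).
\end{equation}
Here the coefficient of each monomial in the $x_i^{-1}$ is a polynomial in
$\hbar$.

Partitions with at most $N$ parts correspond bijectively to sets of $N$
non-negative integers, through $H=\{\lambda_j-j+N:1\leq j\leq N\}$. We call the
elements of $H$ particles. The dimension formula \cite[(4.11)]{FH} reads
\begin{equation}\label{eq:dim}
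\frac{\dim\lambda}{|\lambda|!}
=\prod_{\substack{h,h'\in H\\ h>h'}}(h-h')\Big/\prod_{h\in H}h!\,.
\end{equation}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We first prove an identity for each positive integer $m$. Condition (a) of
Lemma~\ref{th:criterion} will follow from the case $m=1$, and condition (b)
from the even cases.

\subsection{Moving one particle}
Let $\epsilon_1,\dots,\epsilon_n$ be commuting variables with $\epsilon_i^2=0$.
Put $\epsilon_I=\prod_{i\in I}\epsilon_i$ and
$v(x)=\sum_i\epsilon_i(x-x_i)^{-2}$. We always expand in the $x_i^{-1}$ first,
so the coefficients of $v$ are polynomials in $x$. For $r\geq1$ define
\[
C_r(\xi_1,\dots,\xi_r)=\sum_{g\geq0}\sum_{I\subset S}
\hbar^{2g-2+2r}\epsilon_I\,W^g_{r+|I|}(\xi_1,\dots,\xi_r,x_I)
+\delta_{r,1}\big(\tfrac12v(\xi_1)-\ln\xi_1\big),
\]
and for a positive integer $m$ define
\begin{equation}\label{eq:L}
L_m=\sum_\pm\exp\Big(\sum_{r\geq1}\frac{(\pm1)^r}{r!}
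\int_{[0,m]^r}C_r(x-t_1\hbar,\dots,x-t_r\hbar)\,dt_1\cdots dt_r\Big).
\end{equation}
The shifts are expanded by Taylor's formula, and the logarithm contributes a
factor $x^{\mp m}(1+O(\hbar/x))$. Thus $L_m$ is a series in the $\epsilon_i$
and $x_i^{-1}$ whose coefficients are Laurent series in $1/x$ over
$\mathbb Q[\hbar]$. In particular, $\hbar$ may be treated either as a positive
number or as a formal variable.

\begin{proposition}\label{th:shift}
For every positive integer $m$, the series $L_m$ contains no negative powers of
$x$.
\end{proposition}

\begin{proof}
Put
\[
Af(x)=\int_0^mf(x-t\hbar)\,dt,\qquad
Y_\lambda=\exp A(\ln x-X_\lambda),\qquad
F_\lambda=\exp\Big(\hbar^{-2}\sum_i\epsilon_iX_\lambda(x_i)\Big).
\]
Expanding $\ln\E[Fe^{\pm AX}]-\ln\E F$ in cumulants and using \eqref{eq:cum}
gives
\[
L_m\cdot\E F=\E\big[F\,Y\,e^{-Av/2}+F\,Y^{-1}e^{Av/2}\big].
\]
The series $\E F$ is invertible and independent of $x$. So it is enough to show
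that for each $d\geq0$ the coefficients of the finite sum
\begin{equation}\label{eq:finite}
\sum_{|\lambda|=d}w_\lambda F_\lambda Y_\lambda\,e^{-Av/2}
+\sum_{|\mu|=d-m}w_\mu F_\mu Y_\mu^{-1}e^{Av/2}
\end{equation}
are polynomials in $x$. The coefficients of $e^{\pm Av/2}$ are polynomials. We
will show that $Y_\lambda$ is rational and that the poles in \eqref{eq:finite}
cancel in pairs.

Let $D=\hbar\,d/dx$. Since $a_k=0$ for odd $k$, we have
$\ln x-X_\emptyset=\frac{D}{e^{D/2}-e^{-D/2}}\ln x$. Also $A=(1-e^{-mD})/D$. The
product of these two operators is $\sum_{j=1}^me^{-(j-1/2)D}$, so
$Y_\emptyset=\prod_{j=1}^m(x-(j-\frac12)\hbar)$. Now fix $N\geq d$ and put
$u=x/\hbar+N-\frac12$. If $\lambda$ has particle set $H$, then
\[
X_\lambda-X_\emptyset=\sum_{h\in H}\frac1{u-h}-\sum_{j=0}^{N-1}\frac1{u-j},
\qquad A\frac1{u-h}=\ln\frac{u-h}{u-m-h},\qquad
Y_\emptyset=\hbar^m\prod_{j=N}^{N+m-1}(u-j).
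\]
Therefore
\begin{equation}\label{eq:Y}
Y_\lambda=\hbar^m\,u(u-1)\cdots(u-m+1)\prod_{h\in H}\frac{u-m-h}{u-h}.
\end{equation}

Let $|\lambda|=d$. The poles of $Y_\lambda$ are simple, and lie at those
$u=c\in H$ for which $c-m\geq0$ and $c-m\notin H$. Let $|\mu|=d-m$, with
particle set $H'$. As $\mu$ has at most $N-m$ parts, $H'$ contains
$0,\dots,m-1$. So the poles of $Y_\mu^{-1}$ are simple, and lie at those
$u=c\notin H'$ for which $c-m\in H'$. Moving a particle from $c$ to $c-m$ is
thus a bijection from the pairs $(\lambda,c)$ to the pairs $(\mu,c)$.

For two corresponding pairs set
\[
\rho=\hbar^m\frac{c!}{(c-m)!}\prod_{h\in H\setminus\{c\}}\frac{c-m-h}{c-h}.
\]
Then \eqref{eq:dim} and \eqref{eq:Y} give
\[
w_\mu=\rho^2w_\lambda,\qquad \Res_{u=c}Y_\lambda\,du=-m\rho,\qquad
\Res_{u=c}Y_\mu^{-1}du=m/\rho,
\]
so $w_\lambda Y_\lambda$ and $w_\mu Y_\mu^{-1}$ have opposite residues at
$u=c$. At the value of $x$ where $u=c$ we also have
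\[
X_\lambda(x_i)-X_\mu(x_i)=\frac\hbar{x_i-x}-\frac\hbar{x_i-x+m\hbar}
=\hbar^2A\frac1{(x-x_i)^2},
\]
and so $F_\lambda e^{-Av/2}=F_\mu e^{Av/2}$ there. Hence the two poles cancel in
\eqref{eq:finite}.
\end{proof}

\subsection{Rationality}

\begin{proposition}\label{th:rational}
We have $W^0_1=\ln x-\ln z$, and condition \textup{(a)} of
Lemma~\ref{th:criterion} holds.
\end{proposition}

\begin{proof}
At $\hbar=\epsilon_i=0$ we have $L_1=\eta+1/\eta$, where
$\eta=xe^{-W^0_1}=x+O(1/x)$. Proposition~\ref{th:shift} forces
$\eta+1/\eta=x$, so $\eta=z$. This proves the first claim, and shows that the
term of $C_1$ free of $\hbar$ and the $\epsilon_i$ is $-\ln z$. Taking this term
out of the exponent in \eqref{eq:L}, we write
\begin{equation}\label{eq:LG}
L_m=\sum_\pm z^{\mp m}\exp\Big(\sum_{r\geq1}(\pm1)^rG_r\Big),
\end{equation}
where $G_r$ is the $r$th integral in \eqref{eq:L} divided by $r!$, with
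$m\ln z$ added when $r=1$.

Give $\hbar$ and each $\epsilon_i$ degree one, and count $-\ln\xi_1$ and
$v/2$ as parts of the terms $W^0_1$ and $W^0_2$ of $C_1$. Every term of $G_r$ has
positive degree. A term obtained from $W^{g'}_{n'}$ by taking $k$ derivatives
has degree $(2g'-2+n')+r+k$. The monomial $\hbar^{2g}\epsilon_S$ has degree
$(2g-1+n)+1$. So a term with $2g'-2+n'\geq2g-1+n$ contributes to this monomial
only if $r=1$, $k=0$ and it is not multiplied by any other term. Consequently,
for $(g,n)\neq(0,0)$, the coefficient of $\hbar^{2g}\epsilon_S$ in $L_1$ is
\begin{equation}\label{eq:step}
-s\,\Wt^g_{n+1}(x,x_S)+R,
\end{equation}
where $R$ involves only the $W^{g'}_{n'}$ with $2g'-2+n'<2g-1+n$. By
Proposition~\ref{th:shift}, \eqref{eq:step} has no negative powers of $x$.

If $(g,n)=(0,1)$ then $R=0$, so $s\Wt^0_2$ has no negative powers of $x$. By
\eqref{eq:Uodd}, neither has $s(U+\frac12(x-x_1)^{-2})$. Their difference
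$s(W^0_2-U)$ is $O(1/x)$, and so it vanishes.

For $2g-1+n>0$ we use induction on this number. Call a series in the $x_i^{-1}$
\emph{even} (respectively \emph{odd}) if multiplication by a single even
(respectively odd) power of $s$ turns all its coefficients into polynomials in
$x$. Parities add under multiplication and are preserved by $d/dx$. Each term of
$G_r$ that enters $R$ has the parity of $r$:
\begin{itemize}
\item for $W^{g'}_{n'}$ with $2g'-2+n'>0$, this follows from the inductive
hypothesis;
\item the derivatives of $\ln z$ (with $r=1$) are odd, because $d\ln z/dx=1/s$;
\item $\Wt^0_2(x,x_i)$ and its derivatives (with $r=1$) are odd, by
\eqref{eq:Uodd};
\item $U$ and its derivatives, restricted to the diagonal (with $r=2$), are
even, because $U$ is unchanged by $(s_1,s_2)\mapsto(-s_1,-s_2)$ and its
denominator in \eqref{eq:U} restricts to $2s^4$.
\end{itemize}
Hence $R=z^{-1}(R_0+R_1)+z(R_0-R_1)=xR_0-sR_1$, with $R_0$ even and $R_1$ odd.
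So $R$ is even, and \eqref{eq:step} shows that $W^g_{n+1}$ is odd. Thus, for some
odd $M$, the series $(ss_1\cdots s_n)^MW^g_{n+1}$ has no negative powers of $x$.
By symmetry it has no negative powers of any variable. Its degree in each
variable is at most $M-2$, so it is a polynomial.
\end{proof}

\subsection{Interpolation in $m$}

\begin{proposition}\label{th:quadratic}
Condition \textup{(b)} of Lemma~\ref{th:criterion} holds.
\end{proposition}

\begin{proof}
Fix a monomial in the $x_i^{-1}$, and let $[\,\cdot\,]$ denote the coefficient
of its product with $\hbar^{2g}\epsilon_S$. The integral over $[0,m]^r$ of a
monomial in $t_1,\dots,t_r$ is a monomial in $m$. So \eqref{eq:LG} and
Proposition~\ref{th:rational} give
\[
[L_m]=z^{-m}P_+(m,z)+z^mP_-(m,z),
\]
where $P_\pm$ are polynomials in $m$ whose coefficients are rational functions
of $z$. For each positive integer $m$ this rational function is a polynomial in
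$x$, by Proposition~\ref{th:shift}, and so has no pole at $z=\alpha=\pm1$.

For $z$ near $\alpha$ and any $m\in\mathbb C$ define
\[
f(m,z)=e^{-my}P_+(m,z)+e^{my}P_-(m,z).
\]
Since $y(\alpha)=0$, every Laurent coefficient of $f$ at $z=\alpha$ is a
polynomial in $m$. By \eqref{eq:y}, $f=[L_m]$ for all positive even $m$. The
coefficients of negative powers of $z-\alpha$ therefore have infinitely many
zeros, and vanish identically. In particular, the coefficient of $m^2$ in $f$ is
holomorphic at $\alpha$.

To compute this coefficient, note that $f$ is obtained from \eqref{eq:L} by
replacing the term $-\ln z$ of $C_1$ by $-y$, which has the same derivatives.
After this replacement
$C_1(x)=\sum_{g',I}\hbar^{2g'}\epsilon_I\Wt^{g'}_{|I|+1}(x,x_I)$. The exponent
in \eqref{eq:L} is
\[
\pm\big(mC_1(x)-\tfrac12m^2\hbar\,C_1'(x)\big)+\tfrac12m^2C_2(x,x)+O(m^3).
\]
Exponentiating and adding the two signs, we find that the coefficient of $m^2$
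in $f$ is $[C_1(x)^2+C_2(x,x)]$. The coefficient of $\hbar^{2g}\epsilon_S$ in
$C_1(x)^2+C_2(x,x)$ is exactly $Q^g_{n+1}$.

Thus every Taylor coefficient of $Q^g_{n+1}$ in the $x_i^{-1}$ is holomorphic at
$z=\alpha$. By Proposition~\ref{th:rational}, $Q^g_{n+1}$ is meromorphic near
$(\alpha,\infty,\dots,\infty)$ with a pole at most along $z=\alpha$. Hence it is
holomorphic there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{th:rational} and~\ref{th:quadratic} verify the hypotheses of
Lemma~\ref{th:criterion}, which gives the theorem for $2g-2+n>0$. The expansions
converge because the forms are rational and regular at infinity. The two
remaining cases are the identities $W^0_1=\ln x-\ln z$ and $W^0_2=U$ of
Proposition~\ref{th:rational}, combined with \eqref{eq:U}.
\end{proof}

\section{Formulae}\label{sec:formulae}

We illustrate the argument with $W^1_1$. Take $n=0$ and centre the integrals in
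\eqref{eq:L} by replacing $x$ with $x+m\hbar/2$. Since $U(x,x)=s^{-4}$ and
$d^2\ln z/dx^2=-x/s^3$, the coefficient of $\hbar^2$ is
\begin{equation}\label{eq:example}
\frac{m^2(z^m+z^{-m})}{2s^4}-(z^m-z^{-m})\Big(mW^1_1+\frac{m^3x}{24s^3}\Big).
\end{equation}
For $m=1$ this is both a polynomial and $O(1/x)$, so it is zero. Therefore
\[
W^1_1=\frac{x}{2s^5}-\frac{x}{24s^3}
=-\frac1{24x^2}+\frac1{4x^4}+\frac{15}{4x^6}+\cdots .
\]
This gives $\langle\tau_{2k}(\omega)\rangle^1=-\frac1{24},\frac1{24},\frac1{32}$
for $k=0,1,2$, in agreement with the value $(2k-1)/(24\,k!^2)$ in \cite{NS}. For
$m=2$ the expression \eqref{eq:example} reduces to the constant $-\frac14$, a
polynomial as Proposition~\ref{th:shift} requires. Finally, if $z^m$ is replaced
by $e^{my}$, the coefficient of $m^2$ in \eqref{eq:example} is
$s^{-4}-2yW^1_1=Q^1_1$. Substituting $x=\pm2\cosh y$ and $s=\pm2\sinh y$ confirms
that it is regular at $y=0$.

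\end{document}
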